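\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Long-time asymptotics for the Sasa--Satsuma equation via a uniform bound and Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bfseries Abstract.} We give a short derivation of the long-time asymptotics of the Sasa--Satsuma equation in the oscillatory region, with error $O(t^{-1}\ln t)$, for all solitonless Schwartz data. The solution of the $3\times3$ Riemann--Hilbert problem is bounded uniformly in $x$ and $t$, so it suffices to multiply it by one explicit vector and apply Cauchy's formula. The theorem of Guo, Liu and Wang needs two corrections: the reflection vector in the leading term must be rotated, and the error is not uniform as $x/t\to0$. We prove the corrected theorem and show that both corrections are necessary.
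\end{quote}

\section{Introduction}

Explicit large-time formulas for the radiation of an integrable equation go back to Zakharov and Manakov \cite{ZM}. Its \cite{Its} traced them to a model problem solved by parabolic cylinder functions, and Deift and Zhou \cite{DZ} obtained rigorous proofs by their steepest descent method for Riemann--Hilbert (RH) problems. Later versions include the real-variable method of \cite{Do} and the less technical $\bar\partial$ method of Dieng, McLaughlin and Miller \cite{DMM}. These methods control the error by analysing an integral equation for large $t$.

This paper concerns the Cauchy problem for the Sasa--Satsuma (SS) equation \cite{SS},
\begin{equation}\label{ss}
u_t=u_{xxx}+6|u|^2u_x+3u(|u|^2)_x,\qquad u(x,0)=u_0(x)\in S(\R),
\end{equation}
whose Lax pair is of size $3\times3$. The solitonless asymptotics for $\zeta=x/t>0$ were studied with the Deift--Zhou method by Guo, Liu and Wang \cite{GLW} and by Liu, Geng and Xue \cite{LGX}. Xun and Fan \cite{XF} used the $\bar\partial$ method, allowing solitons, with error $O(t^{-3/4})$. Huang and Lenells \cite{HL} treated the Painlev\'e sector $|x|\le Ct^{1/3}$.

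Our aim is a simple proof of the main result of \cite{GLW}, Theorem 3.2 there. That theorem is false as printed, for two reasons. First, its leading term contains the value $\rho(k_0)$ of a $1\times2$ reflection vector at a stationary point. This has to be replaced by
\[
w=\lim_{k\to k_0}\rho(k_0)\frac{\delta(k)}{\det\delta(k)},
\]
where $\delta$ is the $2\times2$ matrix function that already appears in \cite{GLW}. The vector $w$ depends only on $u_0$ and $\zeta$, and it has the same length as $\rho(k_0)$. Second, the error cannot be uniform on an interval $0<\zeta\le\zeta_0$. Theorem \ref{main} below is the corrected statement. It covers the same data, with no smallness assumption, and gives the error $O(t^{-1}\ln t)$ uniformly for $\zeta\ge c>0$, as well as a bound for all $x,t>0$. Proposition \ref{compare} recovers the printed formula on every ray on which it is true, and gives the counterexamples.

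From \cite{DZ} we keep the conjugation by $\delta$ and the opening of lenses. The remaining steps are replaced as follows.
\begin{itemize}
\item The jump matrix is positive definite, so the \emph{exact} solution of the RH problem is bounded uniformly in $x,t,k$. One $L^1$ estimate and Cauchy's formula then give the result. There is no small-norm problem, no $\bar\partial$ problem and no matching on discs.
\item Since an $L^1$ error $O(t^{-1})$ is acceptable, the analytic approximation of $\rho$ can be its convolution with a Gaussian.
\item Since the approximate solution is never inverted, one column replaces the local matrix parametrices. Its jumps follow from Euler's Gamma integral, without Weber's equation or asymptotics in Stokes sectors.
\end{itemize}
Several ingredients have precedents. The argument for the uniform bound is classical in spectral factorization, and \cite{GL,GLW} apply it to $\delta$. A priori $L^p$ bounds for RH problems were developed in \cite{DZ2}. Piorkowski \cite{P} combined such bounds with an $L^1$ comparison of jumps to avoid local parametrices for orthogonal polynomials; this is the closest earlier method known to us. Our column is a form of Its's model solution, written with a classical integral for parabolic cylinder functions. The identity $\rho(\rho^\dag\rho-|\rho|^2I)=0$ behind Lemma \ref{endpoint} comes from the argument of Geng and Liu \cite{GL}, as used in \cite{GLW}.

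Section 2 sets up the RH problem and proves the uniform bound. Section 3 derives the asymptotic formula and compares it with \cite{GLW}. The appendix evaluates the one special integral that we need.

\section{Riemann--Hilbert problem}

We write $|\cdot|$ for the Euclidean or operator norm, $\dag$ for the Hermitian conjugate, and $f^*(k)=f(\bar k)^\dag$. Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\Pi=\diag(\sigma_1,1)$. For a $3\times3$ matrix function $F$ and a column $Y$ put
\[
F^\sharp(k)=\Pi\,\overline{F(-\bar k)}\,\Pi,\qquad Y^\sharp(k)=\Pi\,\overline{Y(-\bar k)}.
\]
All contours run from left to right. The nontangential limits from above and below are $f_+$ and $f_-$, and $[f]=f_+-f_-$. Jump relations hold almost everywhere. Unless stated otherwise, constants $C$ and $O(\cdot)$ depend only on $u_0$.

\subsection{The Lax pair and the scattering data}

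Let $\sigma=\diag(1,1,-1)$ and $\e^{a\hat\sigma}X=\e^{a\sigma}X\e^{-a\sigma}$. The Lax pair of \eqref{ss} is $\psi_x=(-\ii k\sigma+U)\psi$, $\psi_t=(4\ii k^3\sigma+V)\psi$, where
\begin{gather*}
U=\begin{pmatrix}0&0&u\\0&0&\bar u\\-\bar u&-u&0\end{pmatrix},\\
V=-4k^2U-2\ii k\sigma(U_x-U^2)+U_{xx}-2U^3+UU_x-U_xU.
\end{gather*}
The Jost functions solve
\begin{equation}\label{jost}
\mu_j(x,t;k)=I+\int_{(-1)^j\infty}^x\e^{-\ii k(x-x')\hat\sigma}(U\mu_j)(x',t;k)\,\dd x',\qquad j=1,2,
\end{equation}
and the scattering matrix of $u_0$ is
\begin{equation}\label{scat}
s(k)=I+\int_\R\e^{\ii kx\hat\sigma}(U\mu_1)(x,0;k)\,\dd x,\qquad k\in\R.
\end{equation}
The entry $s_{33}$ extends analytically to the lower half-plane $\C_-$ and tends to $1$ at infinity. We make the solitonless assumption
\begin{equation}\label{nosol}
s_{33}(k)\ne0\quad\text{for }\im k\le0,
\end{equation}
and set $\rho=(\rho_1,\rho_2)=(s_{31},s_{32})/s_{33}$. This is the standing assumption of \cite{GLW}, where the absence of real zeros is implicit in the smoothness of $\rho$.

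We use the following standard facts; see \cite[Theorem 3 and Section 6]{HL}, whose scattering matrix is our $s^{-1}$. None of them concerns large times.
\begin{itemize}
\item[(a)] Under \eqref{nosol}, $\rho$ is a Schwartz function, and \eqref{ss} has a unique global smooth solution that decays rapidly in $x$.
\item[(b)] For fixed $t$, the first two columns of $\mu_1$ and the third column of $\mu_2$ are bounded and analytic in $\C_+$ and continuous up to $\R$. They tend to the corresponding columns of $I$ as $k\to\infty$, uniformly in $x$.
\item[(c)] For real $k$ we have $\mu_1,\mu_2,s\in SU(3)$, $s^\sharp=s$ and $\mu_1=\mu_2\e^{-\ii(kx-4k^3t)\hat\sigma}s$. In particular $\rho(k)=\overline{\rho(-k)}\sigma_1$.
\end{itemize}

\subsection{The Riemann--Hilbert problem and its uniform bound}

We need Cauchy's formula in the following form.

\begin{lemma}\label{cauchy}
Let $\Sigma$ be a finite union of non-vertical lines. If $E$ is bounded and analytic in $\C\setminus\Sigma$ and $[E]\in L^1(\Sigma)$, then
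\[
E(k)=E_\infty+\frac1{2\pi\ii}\int_\Sigma\frac{[E](\xi)}{\xi-k}\,\dd\xi
\]
for a constant $E_\infty$. Consequently $\big|\lim_{k\to\ii\infty}k(E(k)-E_\infty)\big|\le\frac1{2\pi}\|[E]\|_{L^1(\Sigma)}$.
\end{lemma}

\begin{proof}
The boundary values exist by Fatou's theorem. For $k,k'\notin\Sigma$, the function $E(\xi)\big(\frac1{\xi-k}-\frac1{\xi-k'}\big)$ is $O(\xi^{-2})$ at infinity. Each component of $\C\setminus\Sigma$ is convex. Apply the residue theorem in a slightly contracted copy of each component, pass to the limit by dominated convergence, and add. This gives the formula for $E(k)-E(k')$. The last assertion also follows by dominated convergence.
\end{proof}

The next lemma serves both for the main RH problem and for $\delta$.

\begin{lemma}\label{positive}
Let $v$ be a Hermitian matrix function on $\R$ with $K^{-1}I\le v\le KI$ and $v-I\in L^2$. There is exactly one bounded analytic $m$ on $\C\setminus\R$ with $m_+=m_-v$ and $m(k)\to I$ as $k\to\ii\infty$. It satisfies
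\[
m^{-1}=m^*,\qquad |m^{\pm1}|\le\sqrt K.
\]
\end{lemma}

\begin{proof}
Let $P_-$ be the orthogonal projection of matrix-valued $L^2(\R)$ onto the Hardy space $H^2(\C_-)$. On this space the operator $g\mapsto P_-(gv)$ is self-adjoint and at least $K^{-1}$, hence invertible. So there is $m_-\in I+H^2(\C_-)$ with $P_-(m_-v-I)=0$, that is, $m_+:=m_-v\in I+H^2(\C_+)$.

The function $mm^*-I$ lies in $H^1+H^2$ of each half-plane, so it is the Cauchy integral of its jump. Both boundary values of $mm^*$ equal $m_-vm_-^\dag$. Hence $mm^*=I$ and
\[
m_-vm_-^\dag=I=m_+v^{-1}m_+^\dag .
\]
Thus $|m_\pm|\le\sqrt K$, and Poisson's formula gives $|m|\le\sqrt K$. If $\tilde m$ is another bounded solution, then $\tilde mm^*$ has no jump and equals $I$ by Lemma \ref{cauchy}.
\end{proof}

For a row $p$ and a column $q$ of length two, let
\[
L(p)=\begin{pmatrix}I&0\\p&1\end{pmatrix},\qquad R(q)=\begin{pmatrix}I&q\\0&1\end{pmatrix}.
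\]
For $t>0$ define
\begin{equation}\label{J}
J=L(\rho\e^{t\Phi})R(\rho^\dag\e^{-t\Phi}),\qquad \Phi(k)=2\ii\zeta k-8\ii k^3,\qquad \zeta=x/t.
\end{equation}

\begin{theorem}\label{rhp}
Assume \eqref{nosol}. The problem $M_+=M_-J$ on $\R$, $M\to I$ as $k\to\ii\infty$, has a unique bounded solution $M(x,t;k)$. It satisfies $M^\sharp=M$,
\begin{equation}\label{bound}
|M(x,t;k)|\le1+\|\rho\|_\infty\quad\text{for all }x,t,k,
\end{equation}
and
\begin{equation}\label{rec}
u(x,t)=2\ii\lim_{k\to\ii\infty}kM_{13}(x,t;k).
\end{equation}
\end{theorem}

\begin{proof}
The two factors in \eqref{J} are adjoint to each other. Lemma \ref{positive} therefore applies with $K=(1+\|\rho\|_\infty)^2$. Since $J^\sharp=J$, uniqueness gives $M^\sharp=M$.

For \eqref{rec}, let $N$ be the matrix in $\C_+$ formed by the first two columns of $\mu_1$ and the third column of $\mu_2/s_{33}^*$. By (c), $N_+=\mu_2\e^{-\ii(kx-4k^3t)\hat\sigma}S$, where $S$ is $s$ with its last column replaced by $(0,0,1/\bar s_{33})^T$. The cofactor of $s_{33}$ in $s$ is $\bar s_{33}$, so $\det N=1$. Put $N=(N^*)^{-1}$ in $\C_-$. Then $N$ is bounded and
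\[
N_-^{-1}N_+=N_+^\dag N_+=\e^{-\ii(kx-4k^3t)\hat\sigma}(S^\dag S)=J.
\]
Hence $N=M$. By \eqref{jost}, $(\mu_2)_{13}=-\int_x^\infty\e^{2\ii k(x'-x)}u\,(\mu_2)_{33}\,\dd x'$, and \eqref{rec} follows from (b).
\end{proof}

\section{Long-time asymptotic analysis}

Let $x,t>0$. The stationary points of $\Phi$ are $\pm k_0$, and the local length scale near them is $1/\lambda$, where
\begin{equation}\label{par}
k_0=\sqrt{\zeta/12},\qquad\lambda=\sqrt{48tk_0},\qquad\nu=\frac1{2\pi}\ln(1+|\rho(k_0)|^2).
\end{equation}
Note that $0\le\nu\le C$. The estimates in Sections 3.1--3.3 are uniform in $x,t>0$.

\subsection{Transformation of the RH problem}

Let $v=I+\rho^\dag\rho$ on $(-k_0,k_0)$ and $v=I$ elsewhere on $\R$. Apply Lemma \ref{positive} to $v^{-1}$ and invert the solution. This gives a unique bounded $2\times2$ function $\delta$ with
\begin{equation}\label{delta}
\delta_+=v\delta_-,\qquad\delta(\ii\infty)=I,
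\end{equation}
and it satisfies $\delta^{-1}=\delta^*$ and $|\delta^{\pm1}|\le C$. The determinant $d=\det\delta$ solves the scalar problem with jump $\det v$. Thus, with principal branches,
\begin{equation}\label{chi}
\begin{gathered}
d(k)=(k-k_0)^{-\ii\nu}(k+k_0)^{\ii\nu}\e^{\chi(k)},\\
\chi(k)=\frac1{2\pi\ii}\int_{-k_0}^{k_0}\ln\frac{1+|\rho(\xi)|^2}{1+|\rho(k_0)|^2}\,\frac{\dd\xi}{\xi-k}.
\end{gathered}
\end{equation}
In particular $|\e^\chi|\le C$, and $\chi(k_0)$ is purely imaginary.

Near $k_0$ we only need to know the bounded row $n=\rho(k_0)\delta/d$. Its jump is supported on $[-k_0,k_0]$, where
\begin{equation}\label{njump}
[n](\xi)=\rho(k_0)\big(\rho(\xi)^\dag\rho(\xi)-|\rho(\xi)|^2I\big)\frac{\delta_-(\xi)}{d_+(\xi)}=O(|\xi-k_0|).
\end{equation}
Indeed, the factor in front of $\delta_-/d_+$ is Lipschitz and vanishes at $\xi=k_0$. We may therefore define
\begin{equation}\label{w}
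w=(w_1,w_2)=\rho(k_0)+\frac1{2\pi\ii}\int_{-k_0}^{k_0}\frac{[n](\xi)}{\xi-k_0}\,\dd\xi.
\end{equation}
Let $\ell=k_0+\e^{-\ii\pi/4}\R$. A bar over a set will denote its mirror image in $\R$.

\begin{lemma}\label{endpoint}
We have $|w|=|\rho(k_0)|$, and for $k\in\ell\cup\bar\ell$, $k\ne k_0$,
\[
|n(k)-w|+|\chi(k)-\chi(k_0)|\le C|k-k_0|\ln\Big(1+\frac{2k_0}{|k-k_0|}\Big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{cauchy} and \eqref{chi}, both $n-\rho(k_0)$ and $\chi$ are Cauchy integrals over $[-k_0,k_0]$ with densities $O(|\xi-k_0|)$. So the left side is at most $C|k-k_0|\int_{-k_0}^{k_0}|\xi-k|^{-1}\dd\xi$. Now use $3|\xi-k|\ge|\xi-k_0|+|k-k_0|$. For the first claim, let $k\to k_0$ along $\ell$ in the identity $nn^*=|\rho(k_0)|^2$.
\end{proof}

Next we approximate by entire functions. For a Schwartz function $f(k)=\int_\R\hat f(y)\e^{\ii ky}\dd y$ put
\[
f_\lambda(k)=\int_\R\hat f(y)\e^{\ii ky-y^2/\lambda^2}\dd y,\qquad k=k_R+\ii k_I\in\C.
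\]
With constants depending on $f$, we have
\begin{equation}\label{heat}
\begin{gathered}
|f_\lambda(k)|+|f_\lambda'(k)|\le C\e^{\lambda^2k_I^2/4},\\
\|f_\lambda-f\|_{L^\infty(\R)}\le C\lambda^{-1},\qquad\|f_\lambda-f\|_{L^1(\R)}\le\lambda^{-2}\|f''\|_{L^1(\R)}.
\end{gathered}
\end{equation}
The first bound follows by completing the square, and the second from $1-\e^{-a^2}\le|a|$. The third holds because $f_\lambda$ is the heat evolution of $f$ at time $\lambda^{-2}$, and the heat flow contracts $L^1$.

Let $\Lambda$ be the broken line $k_I=k_0-|k_R|$. The region between $\Lambda$ and $\R$ consists of a triangle and a pair of sectors,
\[
\Omega_+=\{0<k_I<k_0-|k_R|\},\qquad\Omega_-=\{k_0-|k_R|<k_I<0\}.
\]
We have $\re\Phi=-8k_I(3k_0^2-3k_R^2+k_I^2)$. The bracket is at least $3k_0k_I$ in $\Omega_+$ and at most $3k_0k_I$ in $\Omega_-$. Hence
\begin{equation}\label{sign}
t\re\Phi\le-\lambda^2k_I^2/2\qquad\text{in }\Omega_+\cup\Omega_-\cup\Lambda.
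\end{equation}
With $\tilde\rho=\rho/(1+|\rho|^2)$, define
\[
p=\begin{cases}\tilde\rho_\lambda\,\delta\,d\,\e^{t\Phi}&\text{in }\Omega_+,\\ \rho_\lambda\,\delta\,d\,\e^{t\Phi}&\text{in }\Omega_-,\end{cases}
\qquad
G=\begin{cases}L(\mp p)&\text{in }\Omega_\pm,\\R(\pm p^*)&\text{in }\bar\Omega_\pm,\\I&\text{elsewhere},\end{cases}
\]
and set
\[
F=M\diag(\delta,d^{-1})\,G.
\]
By \eqref{heat} and \eqref{sign}, $|p|\le C\e^{-\lambda^2k_I^2/4}$. So \eqref{bound} gives $|F|\le C$. Uniqueness gives $\delta(k)=\sigma_1\overline{\delta(-\bar k)}\sigma_1$, and the smoothing preserves the symmetry of $\rho$ and $\tilde\rho$. Hence $F^\sharp=F$. Directly from the definition of $G$,
\begin{equation}\label{Fjump}
F_+=F_-L(p)\ \text{ on }\Lambda,\qquad F_+=F_-R(p^*)\ \text{ on }\bar\Lambda.
\end{equation}

To find the jump on $\R$, use \eqref{J} for $|k|>k_0$ and the factorization
\[
J=R(\tilde\rho^\dag\e^{-t\Phi})\diag(v^{-1},\det v)\,L(\tilde\rho\e^{t\Phi})
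\]
for $|k|<k_0$. Let $q$ be the boundary value of $p$ on $\R$ with the subscripts $\lambda$ removed. By \eqref{delta}, the jump matrix of $M\diag(\delta,d^{-1})$ is $L(q)R(q^\dag)$ for $|k|>k_0$ and $R(q^\dag)L(q)$ for $|k|<k_0$. The jump matrix of $F$ is the same with $q-p$ in place of $q$. Therefore \eqref{heat} gives
\begin{equation}\label{real}
\|[F]\|_{L^1(\R)}\le C\lambda^{-2}.
\end{equation}

\subsection{A model vector at the stationary point $k_0$}

Introduce the variable $z=\e^{\ii\pi/4}\lambda(k-k_0)$, which is real on $\ell$. In the half-plane $\re k>0$ the contours $\Lambda$ and $\ell$ coincide. On $\ell$ define
\begin{equation}\label{p0}
p_0=\gamma\,|z|^{-2\ii\nu}\e^{-z^2/2},\qquad
\gamma=\e^{-\pi\nu/2}(192tk_0^3)^{\ii\nu}\e^{16\ii tk_0^3+2\chi(k_0)}\,w.
\end{equation}
Lemma \ref{endpoint} gives $|\gamma|^2=2\sinh\pi\nu$. Put
\[
\varepsilon=\lambda^{-1}\big(k_0^{-1}+\ln(2+k_0\lambda)\big).
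\]

\begin{lemma}\label{freeze}
On $\ell\cap\{\re k>0\}$ we have $|p|\le C\e^{-z^2/8}$ and
\[
|p-p_0|\le C\varepsilon(1+|z|)^3\e^{-z^2/8}.
\]
\end{lemma}

\begin{proof}
Here $\lambda^2k_I^2=z^2/2$. This gives the first bound, and \eqref{sign} becomes $|\e^{t\Phi}|\le\e^{-z^2/4}$. By \eqref{heat}, $\rho_\lambda(k)$ and $\tilde\rho_\lambda(k)$ differ from $\rho(k_0)$ and $\e^{-2\pi\nu}\rho(k_0)$, respectively, by $O(\lambda^{-1}(1+|z|)\e^{z^2/8})$. Up to an admissible error, $p$ therefore equals
\[
c\,n\,d^2\e^{t\Phi}=c(k-k_0)^{-2\ii\nu}\cdot(k+k_0)^{2\ii\nu}\cdot n\e^{2\chi}\cdot\e^{t\Phi},
\]
where $c=1$ for $z>0$ and $c=\e^{-2\pi\nu}$ for $z<0$. The first three factors are bounded, and
\begin{align*}
c(k-k_0)^{-2\ii\nu}&=\e^{-\pi\nu/2}\lambda^{2\ii\nu}|z|^{-2\ii\nu},\\
(k+k_0)^{2\ii\nu}&=(2k_0)^{2\ii\nu}+O\big(|z|/(k_0\lambda)\big),\\
n\e^{2\chi}&=w\e^{2\chi(k_0)}+O\big(\lambda^{-1}(1+|z|)\ln(1+2k_0\lambda)\big),\\
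\e^{t\Phi}&=\e^{16\ii tk_0^3-z^2/2}+O\big(|z|^3\e^{-z^2/4}/(k_0\lambda)\big).
\end{align*}
The first line uses that $\arg(k-k_0)$ is $-\pi/4$ for $z>0$ and $3\pi/4$ for $z<0$. The second uses $|k+k_0|\ge k_0$. The third follows from Lemma \ref{endpoint} and $y\ln(1+a/y)\le(1+y)\ln(1+a)$ for $a,y>0$. The fourth follows from
\[
t\Phi=16\ii tk_0^3-z^2/2-8\ii t(k-k_0)^3.
\]
In the last two we also used $|\e^a-\e^b|\le|a-b|\max(|\e^a|,|\e^b|)$. Since $(2k_0\lambda)^2=192tk_0^3$, the product of the leading terms is $p_0$.
\end{proof}

We now write down a vector whose jumps cancel \eqref{Fjump} when $p=p_0$. For $a\in\C$ define an even analytic function on $\C\setminus\R$ by
\begin{equation}\label{h}
h_a(z)=h_a(-z)=\frac{z^{-a}}{\sqrt{2\pi}}\int_{\R-\ii}(z-\xi)^a\e^{-\xi^2/2}\dd\xi,\qquad\im z>0,
\end{equation}
with principal branches.

\begin{lemma}\label{gauss}
For real $z\ne0$,
\begin{equation}\label{hjump}
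[h_a](z)=-\frac{\ii\sqrt{2\pi}}{\Gamma(-a)}\,|z|^{-2a}\e^{-z^2/2}\,\frac{h_{-1-a}(\ii z)}z.
\end{equation}
The functions $h_{\ii\nu}(z)$ and $h_{-1-\ii\nu}(z)/z$ are bounded, and both $h_{\ii\nu}$ and $h_{-1-\ii\nu}$ are $1+O(1/z)$ as $z\to\infty$. These bounds are uniform for $\nu$ in a bounded real interval.
\end{lemma}

The proof is in the appendix. Define
\[
Y(k)=\begin{pmatrix}A\\B\end{pmatrix}=\begin{pmatrix}\beta\,h_{-1-\ii\nu}(\ii z)/z\\h_{\ii\nu}(z)\end{pmatrix},\qquad
\beta=\frac{\Gamma(1+\ii\nu)}{\sqrt{2\pi}}\,\gamma^\dag\in\C^2.
\]
The scalar $B$ jumps only on $\ell$, and $A$ jumps only on $\bar\ell$. The reflection formula for $\Gamma$ and $|\gamma|^2=2\sinh\pi\nu$ give $\gamma\beta=\ii\sqrt{2\pi}/\Gamma(-\ii\nu)$. So \eqref{hjump} with $a=\ii\nu$ reads $[B]=-p_0A$ on $\ell$.

Near $\bar\ell$ write $z=\ii y$. Then $\im y>0$ is the upper side and $A=\beta h_{-1-\ii\nu}(y)/(\ii y)$. So \eqref{hjump} with $a=-1-\ii\nu$ reads $[A]=-\gamma^\dag|y|^{2\ii\nu}\e^{-y^2/2}B=-p_0^*B$. We have shown that
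\begin{equation}\label{Yjump}
Y_-=L(p_0)Y_+\ \text{ on }\ell,\qquad Y_-=R(p_0^*)Y_+\ \text{ on }\bar\ell.
\end{equation}
With $e_3=(0,0,1)^T$, Lemma \ref{gauss} also gives
\begin{equation}\label{Ybound}
|Y(k)-e_3|\le\frac C{1+\lambda|k-k_0|},\qquad
\lim_{k\to\ii\infty}kA(k)=\frac{\e^{-\ii\pi/4}}\lambda\,\beta=:\begin{pmatrix}b_1\\b_2\end{pmatrix}.
\end{equation}

\subsection{The asymptotic formula}

Consider the column
\[
E=F\,(Y+Y^\sharp-e_3).
\]
It is bounded and analytic off the set $\Sigma$ formed by $\R$ and the four lines of slope $\pm1$ through $\pm k_0$. We claim that
\begin{equation}\label{L1}
\|[E]\|_{L^1(\Sigma)}\le C\varepsilon/\lambda.
\end{equation}
Since $E^\sharp=E$, it suffices to consider $\re k>0$. There $|Y^\sharp-e_3|\le C/(k_0\lambda)\le C\varepsilon$ by \eqref{Ybound}.

On $\R$ only $F$ jumps, and \eqref{real} applies. On $\ell$, \eqref{Fjump} and \eqref{Yjump} give
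\[
[E]=F_-\Big\{\big(L(p)-L(p_0)\big)Y_++\big(L(p)-I\big)(Y^\sharp-e_3)\Big\}.
\]
Because $|F|\le C$, Lemma \ref{freeze} bounds this by $C\varepsilon(1+|z|)^3\e^{-z^2/8}$. Its integral is $O(\varepsilon/\lambda)$, since $|\dd k|=\dd z/\lambda$. On $\bar\ell$ the same identity holds with $R(p^*)$ and $R(p_0^*)$, and gives the same bound. On the two lines through $-k_0$ only $Y^\sharp$ jumps. By \eqref{Yjump}, their contribution is at most
\[
C\int_{k_0}^\infty\e^{-\lambda^2y^2/2}\dd y\le\frac C{k_0\lambda^2}.
\]
This proves \eqref{L1}.

On the imaginary axis above $\ii k_0$ we have $G=I$. Hence $F\to I$ along it, and $kF_{13}\to u/(2\ii)$ by \eqref{rec}. Together with \eqref{Ybound}, this shows that the first entry of $E$ satisfies
\[
\lim_{k\to\ii\infty}kE_1(k)=\frac u{2\ii}+b_1-\bar b_2.
\]
Lemma \ref{cauchy} and \eqref{L1} now yield
\[
u=2\ii\bar b_2+\overline{2\ii\bar b_1}+O(\varepsilon/\lambda),\qquad
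2\ii\bar b_j=\frac{\e^{\ii\pi/4}\,\nu\Gamma(-\ii\nu)}{\sqrt{24\pi tk_0}}\,\gamma_j,
\]
where we used $\ii\Gamma(1-\ii\nu)=\nu\Gamma(-\ii\nu)$. Substituting \eqref{par} and \eqref{p0}, we have proved the main theorem.

\begin{theorem}\label{main}
Let $u_0\in S(\R)$ satisfy \eqref{nosol}, and let $u$ be the solution of \eqref{ss}. There is a constant $C$, depending only on $u_0$, such that for all $x,t>0$
\begin{equation}\label{error}
\Big|u(x,t)-\frac{u_{as}(x,t)}{\sqrt t}\Big|\le C\Big(\frac1{tk_0^2}+\frac{\ln(2+tk_0^3)}{tk_0}\Big),
\end{equation}
where
\begin{equation}\label{uas}
\begin{gathered}
u_{as}=\frac{\nu\e^{-\pi\nu/2}}{\sqrt{24\pi k_0}}\Big(\e^{\ii\vartheta}\,\Gamma(-\ii\nu)\,w_2+\e^{-\ii\vartheta}\,\Gamma(\ii\nu)\,\bar w_1\Big),\\
\vartheta=16tk_0^3+\nu\ln(192tk_0^3)-2\ii\chi(k_0)+\frac\pi4\in\R.
\end{gathered}
\end{equation}
Here $k_0$, $\nu$, $\chi$ and $w$ are defined by \eqref{par}, \eqref{chi} and \eqref{w}, and $u_{as}=0$ if $\nu=0$. In particular, for every $c>0$,
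\[
u(x,t)=\frac{u_{as}(x,t)}{\sqrt t}+O\Big(\frac{\ln t}t\Big),\qquad t\to\infty,
\]
uniformly for $\zeta\ge c$. On every interval $0<\zeta\le\zeta_0$ the error is uniformly $O(\zeta^{-1}t^{-1}\ln t)$.
\end{theorem}

\subsection{Comparison with the formula of Guo, Liu and Wang}

Since $|\rho|$ is even, $\chi(-k_0)=-\chi(k_0)$. The coefficient in \cite[Theorem 3.2]{GLW} is therefore \eqref{uas} with $\rho(k_0)$ in place of $w$. We denote it by $u_{as}^0$. The following result is not needed for Theorem \ref{main}.

\begin{proposition}\label{compare}
Assume \eqref{nosol} in {\rm(i)} and {\rm(iii)}.

{\rm(i)} Fix $\zeta>0$. If $w=\rho(k_0)$, then $u-u^0_{as}/\sqrt t=O(t^{-1}\ln t)$ along the ray $x=\zeta t$. Otherwise this difference is not $o(t^{-1/2})$. If $u_0$ is a constant multiple of a real function, then $w=\rho(k_0)$ for every $\zeta$.

{\rm(ii)} Fix $\zeta>0$ and let $u_0=\alpha\pi^{-1/2}\e^{-x^2+2\ii x}$. For all small $\alpha>0$, condition \eqref{nosol} holds and $w\ne\rho(k_0)$.

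{\rm(iii)} Let $u_0$ be real with $\rho(0)\ne0$; an example is $\alpha\e^{-x^2}$ with small $\alpha>0$. For every $t>0$, the difference $u-u_{as}^0/\sqrt t=u-u_{as}/\sqrt t$ is unbounded as $x\downarrow0$.
\end{proposition}

\begin{proof}
(i) The first claim is Theorem \ref{main}. If $w\ne\rho(k_0)$, then $\nu>0$, and along the ray $u_{as}-u^0_{as}=c_1\e^{\ii\vartheta}+c_2\e^{-\ii\vartheta}$ with constants $(c_1,c_2)\ne(0,0)$. This does not tend to zero, because $\vartheta$ tends continuously to infinity.

If $\e^{-\ii\phi}u_0$ is real, then $U(x,0)$ annihilates $(\e^{\ii\phi},-\e^{-\ii\phi},0)^T$. So $s$ fixes this vector, and every $\rho(\xi)$ is a multiple of $(\e^{-\ii\phi},\e^{\ii\phi})$. The jump \eqref{njump} then vanishes.

(ii) Let $\alpha\to0$. The Neumann series of \eqref{jost} and \eqref{scat} show that $s_{33}\to1$ uniformly for $\im k\le0$, and that
\[
\rho/\alpha\to r,\qquad r(k)=-\big(\e^{-(k+1)^2},\ \e^{-(k-1)^2}\big),
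\]
in $C^1[-k_0,k_0]$. The functions $\delta^{\pm1}$ stay uniformly bounded, and $\delta-I$ is the Cauchy integral of $(v-I)\delta_-=O(\alpha^2)$. Hence $\delta_-/d_+\to I$ in $L^2(-k_0,k_0)$. Now \eqref{njump} and \eqref{w} give
\[
\frac{2\pi\ii}{\alpha^4}\big(w-\rho(k_0)\big)\rho(k_0)^\dag\to
\int_{-k_0}^{k_0}\frac{|r(k_0)|^2|r(\xi)|^2-|r(k_0)r(\xi)^\dag|^2}{k_0-\xi}\,\dd\xi.
\]
The ratio $r_2(\xi)/r_1(\xi)=\e^{4\xi}$ is injective. So the integrand is strictly positive by the Cauchy--Schwarz inequality.

(iii) By the proof of (i), $\rho_1=\rho_2$ and $w=\rho(k_0)$. Using $|\Gamma(\ii\nu)|^2=\pi/(\nu\sinh\pi\nu)$, we find
\[
u_{as}=\sqrt{\frac\nu{6k_0}}\,\cos\Big(\vartheta+\arg\big(\Gamma(-\ii\nu)\rho_1(k_0)\big)\Big).
\]
As $k_0\downarrow0$ with $t$ fixed, $\nu$ has a positive limit, $\chi(k_0)\to0$, and the argument of the cosine tends continuously to $-\infty$. Thus $u_{as}$ is unbounded, whereas $u(\cdot,t)$ is bounded.
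\end{proof}

\begin{remark}\upshape
The vector $w$ is lost in \cite[Lemma 3.2]{GLW}. There the function $\rho_{j,a}(\delta-dI)\e^{t\Phi}$, with $\rho_{j,a}$ an analytic approximation of a reflection vector, is recovered from its jump on $[-k_0,k_0]$. This would require it to be analytic off that segment and to decay at infinity. However, $\rho_{j,a}$ is defined only in part of the plane, and $\e^{t\Phi}$ grows in other parts. As $k\to k_0$ along $\ell$, the modulus of that function is in fact comparable to $|w-\rho(k_0)|$, which is independent of $t$ on a ray.
\end{remark}

\appendix
\section{Appendix. Proof of Lemma \ref{gauss}}

Moving the path in \eqref{h} to the real line gives, for every $a$ and every nonreal $z$,
\[
h_a(z)=\frac1{\sqrt{2\pi}}\int_\R(1-\xi/z)^a\e^{-\xi^2/2}\dd\xi.
\]
By \eqref{h}, both sides of \eqref{hjump} are entire in $a$ and odd in $z$. We may therefore assume $a>0$ and $z>0$. Only $\xi=z+y$ with $y>0$ contributes to the jump, and there $1-\xi/(z\pm\ii0)$ has argument $\pm\pi$. Hence
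\[
[h_a](z)=\frac{2\ii\sin\pi a}{\sqrt{2\pi}}\,z^{-a}\e^{-z^2/2}\int_0^\infty y^a\e^{-zy-y^2/2}\dd y.
\]
Insert $\e^{-y^2/2}=(2\pi)^{-1/2}\int_\R\e^{-\ii y\xi-\xi^2/2}\dd\xi$ and integrate in $y$ first. By Euler's formula, the last integral equals
\[
\frac{\Gamma(1+a)}{\sqrt{2\pi}}\int_\R(z+\ii\xi)^{-1-a}\e^{-\xi^2/2}\dd\xi=\Gamma(1+a)\,z^{-1-a}h_{-1-a}(\ii z).
\]
Since $\Gamma(1+a)\sin\pi a=-\pi/\Gamma(-a)$, this proves \eqref{hjump}.

Now let $a=\ii\nu$ or $a=-1-\ii\nu$, and let $\im z>0$. On the path in \eqref{h} we have $|z-\xi|\ge1$, so $|(z-\xi)^a|\le C$. Also $|z^{\pm\ii\nu}|\le C$. This bounds $h_{\ii\nu}(z)$ and $h_{-1-\ii\nu}(z)/z$. For large $|z|$ we have $z^{-a}(z-\xi)^a=1+O(|\xi|/|z|)$ where $|\xi|\le|z|/2$, and the rest of the path contributes $O(|z|\e^{-|z|^2/8})$. Hence $h_a(z)=1+O(1/z)$. \qed

{\small
\begin{thebibliography}{99}

\bibitem{ZM} V.E. Zakharov, S.V. Manakov, Asymptotic behavior of non-linear wave systems integrated by the inverse scattering method, Sov. Phys. JETP 44 (1976) 106--112.

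\bibitem{Its} A.R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, Soviet Math. Dokl. 24 (1981) 452--456.

\bibitem{DZ} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, Ann. of Math. 137 (1993) 295--368.

\bibitem{Do} Y. Do, A nonlinear stationary phase method for oscillatory Riemann--Hilbert problems, arXiv:0910.2533.

\bibitem{DMM} M. Dieng, K.D.T.-R. McLaughlin, P.D. Miller, Dispersive asymptotics for linear and integrable equations by the $\bar\partial$ steepest descent method, Fields Inst. Commun. 83 (2019) 253--291; arXiv:1809.01222.

\bibitem{SS} N. Sasa, J. Satsuma, New-type of soliton solutions for a higher-order nonlinear Schr\"odinger equation, J. Phys. Soc. Japan 60 (1991) 409--417.

\bibitem{GLW} B. Guo, N. Liu, Y. Wang, Long-time asymptotics for the Sasa--Satsuma equation via nonlinear steepest descent method, arXiv:1801.06420.

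\bibitem{LGX} H. Liu, X. Geng, B. Xue, The Deift--Zhou steepest descent method to long-time asymptotics for the Sasa--Satsuma equation, J. Differential Equations 265 (2018) 5984--6008.

\bibitem{XF} W. Xun, E. Fan, Long time and Painlev\'e-type asymptotics for the Sasa--Satsuma equation in solitonic space time regions, arXiv:2108.13604.

\bibitem{HL} L. Huang, J. Lenells, Asymptotics for the Sasa--Satsuma equation in terms of a modified Painlev\'e II transcendent, J. Differential Equations 268 (2020) 7480--7504; arXiv:1903.04857.

\bibitem{GL} X. Geng, H. Liu, The nonlinear steepest descent method to long-time asymptotics of the coupled nonlinear Schr\"odinger equation, J. Nonlinear Sci. 28 (2018) 739--763.

\bibitem{DZ2} P. Deift, X. Zhou, A priori $L^p$ estimates for solutions of Riemann--Hilbert problems, arXiv:math/0206224.

\bibitem{P} M. Piorkowski, Riemann--Hilbert theory without local parametrix problems: applications to orthogonal polynomials, arXiv:1910.00564.

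\end{thebibliography}
}
\end{document}
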